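\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\ADV}{ADV}
\newcommand{\eps}{\varepsilon}

\title{Online Joint Replenishment with Holding and Delay Costs:\\
The Deterministic Ratio Lies Between 3.005 and 3.533}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online Joint Replenishment Problem (JRP) with holding and delay costs, a demand may be served before or after its desired time, at a cost given by its own monotone function. Shmoys, Suriyanarayana and Umboh gave a $5$-competitive algorithm for this problem. With delay costs alone a ratio of $3$ is known, and it is natural to ask whether $3$ is still attainable once holding costs are added.

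We give a deterministic algorithm with ratio $2+2\cos(2\pi/9)<3.533$ and a randomized one with ratio $2+\sqrt2<3.415$, both for arbitrary monotone demand-specific costs. We then answer the question in the negative: no deterministic algorithm is $3.005$-competitive. Holding costs therefore make the deterministic online JRP strictly harder.
\end{abstract}

\section{Introduction}

The Joint Replenishment Problem asks how to group the demands for several item types into orders. Every order has a general cost and a further cost for each item type that it contains, whatever the quantities. Grouping saves on these costs, but some demands must then be served early, for a holding cost, or late, for a delay cost. In the online problem the demands are revealed over time.

With delay costs only, Buchbinder, Kimbrel, Levi, Makarychev and Sviridenko \cite{BKLMS} gave a deterministic $3$-competitive algorithm, and Bienkowski et al.\ \cite{BBCJNS} proved a deterministic lower bound of $2.754$. Moseley, Niaparast and Ravi \cite{MNR} introduced the online model with both kinds of cost, and obtained a ratio of $30$ when all demands share the same cost functions. Two independent papers removed that restriction: Azar and Lewkowicz \cite{AL} with ratio $16$, and Shmoys, Suriyanarayana and Umboh \cite{SSU} with ratio $5$. To our knowledge, $2.754$ and $5$ are the best published bounds for the general problem.

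We improve both. Our main algorithm is deterministic and has ratio $2+2\cos(2\pi/9)<3.533$ (Theorem \ref{thm:det}). One coin toss per general order lowers this to $2+\sqrt2$ against an oblivious adversary (Theorem \ref{thm:rand}). In the other direction, no deterministic algorithm is $3.005$-competitive, even with an additive constant (Theorem \ref{thm:lower}). So the guarantee of \cite{BKLMS} cannot be extended to holding costs. We do not determine the exact ratio, and we do not improve the single-item bound of \cite{SSU}.

The algorithm keeps three ideas from earlier work. It orders when newly accrued delay reaches the ordering cost, as in TCP acknowledgment \cite{DGS}. It looks ahead, within a budget, to find items worth ordering early \cite{BKLMS}. It also ranks demands by the time at which their delay cost would reach their current holding cost \cite{AL,SSU}. As in \cite{AL}, the analysis compares directly with an optimal solution. The gain comes from putting the early item orders and the holding costs that accompany them under one budget, and from letting the holding cost of an item order depend on how early it is placed.

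The lower bound starts from the delay-only constructions of \cite{BKLMS,BBCJNS}, in which an adversary restarts a rent-or-buy game on ever shorter time scales. As in \cite{BBCJNS}, a free item is followed by items of equal cost. We add families of demands whose deadlines are nested in response to the algorithm's choices. Whatever holding cost the algorithm pays for a family, the adversary can then make it turn out too large or too small.

\section{Preliminaries}

\paragraph{The problem:} We use the model of \cite{SSU}. An order for a set $U$ of items costs $K_0+\sum_{i\in U}K_i$, and we view it as one \emph{general order} together with one \emph{item order} for each $i\in U$. A demand $d$ has an item, an arrival time $a_d$, a desired time $t_d\ge a_d$, and a cost $H_d(s)\in[0,\infty]$ for being served at step $s\in\{1,\dots,T\}$ by an order that contains its item. The function $H_d$ is revealed at time $a_d$. It is non-increasing up to $t_d$, zero at $t_d$, and non-decreasing afterwards. We set $H_d(s)=\infty$ for $s<a_d$ and for $s>T$. All demands must be served, at minimum total cost.

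If $K_0=0$ the items are independent, and each one is an instance in which its item cost plays the role of $K_0$. We may therefore scale so that $K_0=1$.

\paragraph{Continuous time:} For real $s\le t_d$ let $H_d(s)=H_d(\lfloor s\rfloor)$. For $s\ge t_d$ interpolate monotonically, so that $H_d$ is a continuous map into $[0,\infty]$ there. An order at a real time $s$ can be executed at step $\lfloor s\rfloor$, with the same information and at no greater cost. It thus suffices to design an algorithm in continuous time. Write $H_d=G_d+D_d$, where the holding part $G_d$ vanishes from $t_d$ on and the delay part $D_d$ vanishes up to $t_d$.

\paragraph{Levels:} A \emph{level} is a pair $(d,\theta)$ with $\theta>0$. We identify it with the time interval $\{s:H_d(s)\le\theta\}$, and say that it \emph{expires} at the right endpoint. It starts after $s$ exactly when $G_d(s)>\theta$. It is \emph{known} at $s$ if $a_d\le s$. The \emph{weight} $|Y|$ of a set $Y$ of levels is its Lebesgue measure in $\theta$, summed over the demands.

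Serving $d$ at time $s$ costs the weight of the levels of $d$ that do not contain $s$. A level that expires at $\xi$ has $\theta=D_d(\xi)$. So the levels expiring at any one time have weight zero, and we ignore such sets throughout.

Fix an optimal solution $\OPT$ with $n_0$ general orders and $n_i$ orders of item $i$. A level is \emph{missed} if it contains no time at which $\OPT$ orders its item. Then
\begin{equation}\label{eq:opt}
\OPT\ \ge\ n_0+\sum_i K_in_i+|\{\text{missed levels}\}|.
\end{equation}

\section{A Deterministic Algorithm for the JRP}\label{sec:det}

Let
\[
L=2\cos(2\pi/9)\approx1.532,\qquad \tau=1/L,\qquad v=L-\tau\approx0.879,\qquad R=2+L.
\]
Using $L^3-3L+1=0$, one checks that
\begin{equation}\label{eq:const}
R=2+v+\tau\qquad\text{and}\qquad Rv=(1+\tau)(1+v).
\end{equation}

\subsection{Algorithm Description}

\paragraph{High-level description:} The general orders divide time into rounds. Each item order pays some holding cost, which covers the known demands of that item up to a renewal date. The item is due again at that date, or earlier if new demands would accrue delay $K_i$.

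At the start of a round we order, in advance, the items that will be due first. Each takes a \emph{loan} from a budget of $L$. In the analysis, if the round goes as planned then interest at rate $\tau$ pays for the next general order. Otherwise the loans are forgiven, at a total cost of at most $L$. An order placed ahead of the delay that justifies it buys less cover. This keeps its loan small, and the saving reduces the item's next loan.

\paragraph{State:} Each item $i$ has a last order time $o_i$, a \emph{renewal date} $f_i$, a set $C_i$ of levels called its \emph{cover}, a \emph{counter} $x_i\in[0,1]$, and a \emph{discount} $\rho_i\in[0,1]$. Initially $o_i=x_i=\rho_i=0$, $f_i=\infty$ and $C_i=\emptyset$. If $K_i=0$, we read the quotients by $K_i$ below as $0$.

\paragraph{A round:} The first round starts at time $0$, when no demand is known. Each later round starts at the general order that ended the previous one. A round starting at time $s$ proceeds as follows.

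\begin{enumerate}
\item \emph{Due times.} Let $X_i(t)$ be the set of levels that contain $s$, expire by $t$, and belong to demands for item $i$ that arrived in $(o_i,s]$. The \emph{due time} $e_i$ is the largest $t\in[s,f_i]$, possibly $\infty$, with $x_iK_i+|X_i(t)|\le K_i$. Put
\[
r_i=|X_i(e_i)|/K_i,\qquad z_i=1-x_i-r_i,\qquad
\lambda_i=x_i+r_i+z_i(1+v)(1-\rho_i).
\]
The item's \emph{loan} is $\lambda_iK_i$.

\item \emph{Horizon.} Let $N(t)$ be the set of levels that are known at $s$, lie inside $(s,t]$, and belong to none of the covers held at this moment. The \emph{horizon} $h$ is the largest $t\in[s,\infty]$ with
\[
|N(t)|+\sum_{i:\,e_i<t}\lambda_iK_i\le L .
\]

\item \emph{Advance orders.} Order at time $s$ every item with $e_i<h$.

\item \emph{Waiting.} Let $A(t)$ be the set of levels that expire by $t$ and belong to demands that arrived after $s$. The round ends at $s'$, the earlier of $h$ and the first time $t$ with $|A(t)|=1$. It is \emph{complete} if $s'=h$, and \emph{cut} otherwise. For each item not ordered in step 3, add $|X_i(s')|/K_i$ to $x_i$.

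\item \emph{Closing orders.} If $s'<\infty$, place a general order at $s'$. If moreover the round is complete, order every item with $e_i=h$. For such an item step 4 has just added $r_i$ to $x_i$, so we first set $r_i=0$.
\end{enumerate}

The item orders of steps 3 and 5 \emph{belong} to this round, which occupies the interval $(s,s']$. Rounds of length zero are allowed.

\paragraph{An item order:} Suppose that item $i$ is ordered at time $o$ in a round with horizon $h$. The new $f_i$ is the largest $t\in[h,\infty]$ for which the levels of item $i$ that are known at $o$, start after $o$, and expire in $(h,t]$ have weight at most $v(1-r_i)K_i$. These levels, for $t=f_i$, form the new cover $C_i$. The order serves every known unserved demand $d$ for item $i$ with
\[
G_d(o)\le D_d(f_i).
\]
We then set $o_i=o$ and $x_i=0$. When the round ends, we set $\rho_i=r_i$ if it is complete and $\rho_i=0$ if it is cut.

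\medskip
All the sets above include levels of demands that have already been served. An item that is not ordered in step 3 has $e_i\ge h\ge s'$, and a new renewal date is at least $h$. Hence counters never exceed $1$, and the current renewal date is never in the past. By the choice of $h$ and continuity,
\begin{equation}\label{eq:budget}
|N(h)|+\sum_{e_i<h}\lambda_iK_i\le L,
\qquad\text{and}\qquad
|N(h)|+\sum_{e_i\le h}\lambda_iK_i\ge L\quad\text{if }h<\infty .
\end{equation}

\subsection{$3.533$-competitive analysis}

When the item $i$ is fixed, we use the subscript $j$ for its $j$th order. That order is placed at time $o_j$ with values $e_j,x_j,r_j,z_j,\rho_j,\lambda_j$, and it creates $f_j$ and $C_j$. Let $o_0=0$ and $f_0=\infty$.

The \emph{counted levels} of order $j$ are those added to the counter since order $j-1$. They have weight $x_jK_i$ and lie inside $(o_{j-1},o_j]$. Its \emph{anticipated levels} are $X_i(e_j)$ for an advance order, and a closing order has none. They have weight $r_jK_i$ and lie inside $(o_{j-1},e_j]$. By continuity, when $K_i>0$,
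\begin{equation}\label{eq:renew}
z_j>0\quad\Longrightarrow\quad e_j=f_{j-1}<\infty\ \text{ and }\ |C_{j-1}|=v(1-r_{j-1})K_i .
\end{equation}

\begin{lemma}\label{lem:cost}
There are finitely many rounds, every demand is served, and the cost of the algorithm is at most
\[
\sum_{\text{rounds}}\bigl(\mathbf 1_{s'<\infty}+|A(s')|+|N(h)|\bigr)
+\sum_i\sum_j K_i\bigl(1+x_j+v(1-r_j)\bigr).
\]
\end{lemma}

\begin{proof}
Suppose that there are infinitely many rounds. All sufficiently late ones contain no arrival time and no desired time. They are therefore complete and have $N(h)=\emptyset$, so by \eqref{eq:budget} each of them orders an item. Take an item that is ordered infinitely often. For large $j$ no demand arrives in $(o_{j-1},o_j]$, so $e_j=f_{j-1}<\infty$. By the maximality of $f_{j-1}$, some levels start after $o_{j-1}$ and expire arbitrarily soon after $f_{j-1}$. Hence a desired time lies in $(o_{j-1},f_{j-1}]$, and so in a late round. This is a contradiction.

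The terms $\mathbf 1_{s'<\infty}$ and $K_i$ account for the ordering costs. Call a level \emph{recorded} if it lies in some $A(s')$, some $N(h)$ or some cover, or is added to a counter. We show that every level for which the algorithm pays is recorded. First note:
\begin{quote}
$(*)$ A level of item $i$ that is known at $o_j$, starts after $o_j$ and expires by $f_j$ is recorded.
\end{quote}
Indeed, if it expires after the horizon $h$ of that order's round, it is in $C_j$. Otherwise the order is an advance order, and the level is in $N(h)$ or in the previous cover. By the service rule, $(*)$ applies to all levels paid for as holding cost.

Now let $(d,\theta)$ expire at a time $\xi$ before $d$ is served, in the round $(s,s']$. If $a_d>s$, the level is in $A(s')$. Otherwise let $j\ge0$ index the last order of the item before $\xi$, so that $\xi\le f_j$. If $a_d\le o_j$, then that order did not serve $d$. Thus $\theta=D_d(\xi)\le D_d(f_j)<G_d(o_j)$, and $(*)$ applies. If $o_j<a_d\le s$, the level either contains $s$ and is added to the counter, or starts after $s$ and is in $N(h)$.

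The recorded levels have finite weight, while the levels of any one demand have infinite weight. So every demand is served. In particular, a level that was added to a counter in the last case is a counted level of a later order. The bound follows.
\end{proof}

Call the cover $C_{j-1}$ \emph{spent} if $e_j=f_{j-1}$ and order $j$ belongs to a complete round.

\begin{lemma}\label{lem:disjoint}
The following sets are pairwise disjoint: the set $A(s')$ of each round, the set $N(h)$ of each complete round, the counted levels of each item order, the anticipated levels of each item order, and each spent cover.
\end{lemma}

\begin{proof}
A level in a set of the first two kinds lies inside its round, and the arrival time of its demand distinguishes the two kinds.

A counted or anticipated level contains the start of a round and expires later, so it lies inside no round. Its demand arrived in $(o_{j-1},o_j]$, which determines $j$. It is counted if it expires by $o_j$ and anticipated otherwise. It also contains a time that is at most $o_j$. A cover with levels of the same demand is created at $o_j$ or later, and holds only levels that start after its creation. So the level is in no cover.

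Finally, a level of a spent cover $C_{j-1}$ expires in a round that comes after the round of order $j-1$, and no later than the round of order $j$. Thus spent covers are disjoint. At the start of that round the level is known and lies in the current cover, so it is in neither $A(s')$ nor $N(h)$.
\end{proof}

\paragraph{Bills and funds:} An item order is \emph{settled} if its round is complete and $\OPT$ does not order the item in $(o_j,e_j]$. Closing orders are always settled. Start from the terms of Lemma \ref{lem:cost}. For each settled order, move $\tau\lambda_jK_i$ from the term of its round to the term of the order. For each unsettled order, move $\lambda_jK_i$ in the opposite direction. We call the resulting terms \emph{bills}. Their sum is unchanged.

Give a \emph{fund} of $R$ to each general order of $\OPT$, of $RK_i$ to each of its orders of item $i$, and of $R$ per unit weight to the missed levels. By \eqref{eq:opt}, the funds total at most $R\cdot\OPT$.

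\begin{lemma}\label{lem:round}
The bill of a round can be paid from the fund of a general order of $\OPT$ in that round, or else from the funds of $A(s')$ and, if the round is complete, $N(h)$.
\end{lemma}

\begin{proof}
Only advance orders can be unsettled. By \eqref{eq:budget}, the bill is therefore at most $1+1+L=R$. This proves the claim if $\OPT$ orders in $(s,s']$.

Otherwise every level inside the round is missed. If the round is cut, then $|A(s')|=1$, which suffices. If it is complete, all its item orders are settled. Since $\tau L=1$, the second part of \eqref{eq:budget} bounds the bill by $|A(s')|+(1+\tau)|N(h)|$. The same bound holds when $h=\infty$, as there is then no general order to pay for. Finally, $1+\tau\le R$.
\end{proof}

\begin{lemma}\label{lem:item}
The bills of the orders of item $i$ can be paid from the funds of the orders of $i$ in $\OPT$ and of the item's counted levels, anticipated levels and spent covers.
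\end{lemma}

\begin{proof}
We may assume $K_i>0$, and we measure in units of $K_i$. By \eqref{eq:const} and $x_j+r_j+z_j=1$, the bill of order $j$ equals
\begin{align*}
&Rx_j+(R-1-v)\,r_j+z_j\bigl[Rv(1-\rho_j)+(1+v)\rho_j\bigr]&&\text{if it is settled,}\\
&(1+v)\,x_j+z_j(1+v)\rho_j&&\text{if it is not.}
\end{align*}

Call order $j$ \emph{marked} if $\OPT$ orders the item in $(o_{j-1},o_j]$. In that case we split the fund of one such order into $Rx_j$, $Rr_j$ and $Rz_j$. If order $j$ is unmarked, its counted levels are missed. So are its anticipated levels, unless $\OPT$ orders the item in $(o_j,e_j]$. In both cases, then, order $j$ has $Rx_j$ at its disposal. It also has a \emph{reserve} of $Rr_j$ whenever $\OPT$ does not order the item in $(o_j,e_j]$.

The amount $Rx_j$ pays the $x_j$ term. A settled order pays its $r_j$ term from its reserve, which leaves $(1+v)r_j$. A marked order pays its $z_j$ term with $Rz_j$, since $v\le1$.

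It remains to pay the $z_j$ term of an unmarked order with $z_j>0$. We do so even with $z_j$ replaced by $1$. If this order is settled, then $\OPT$ does not order the item in $(o_{j-1},e_j]$. By \eqref{eq:renew}, the cover $C_{j-1}$ is then spent and missed, and it provides $Rv(1-r_{j-1})$. There are two cases.

\emph{The round of order $j-1$ was complete.} Then $\rho_j=r_{j-1}$ and $e_{j-1}\le o_j$. Since order $j$ is unmarked, order $j-1$ is settled, and the rest of its reserve pays $(1+v)\rho_j$. If order $j$ is settled, the cover pays $Rv(1-\rho_j)$.

\emph{The round of order $j-1$ was cut.} Then $\rho_j=0$, so there is nothing to pay unless order $j$ is settled. In that case $e_{j-1}\le f_{j-1}=e_j$ shows that order $j-1$ has a reserve. The reserve is untouched, because order $j-1$ is unsettled. Together with the cover it provides $Rr_{j-1}+Rv(1-r_{j-1})\ge Rv$.
\end{proof}

\begin{theorem}\label{thm:det}
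For arbitrary monotone demand-specific holding and delay costs, the algorithm has cost at most $(2+2\cos(2\pi/9))\cdot\OPT$. In particular, it is $3.533$-competitive.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cost}, the cost is at most the sum of the bills. Lemmas \ref{lem:round} and \ref{lem:item} pay all the bills, and by Lemma \ref{lem:disjoint} they use no fund twice.
\end{proof}

\section{Improving the ratio to $2+\sqrt2$ with randomization}

A closing order pays both its delay and interest on a loan that it never received. Randomization removes this double payment, by filling the budget exactly in expectation.

Let $L=\sqrt2$, $\tau=1/L$ and $R=2+L=2(1+\tau)$. We make three changes to the algorithm.
\begin{itemize}
\item Every cover has weight limit $K_i$, in place of $v(1-r_i)K_i$.
\item In step 1 we set $\lambda_i=2(1-x_i)$.
\item If $h<\infty$, we toss one biased coin. On heads, the items with $e_i=h$ are ordered in step 3 instead of step 5. The bias is chosen so that $|N(h)|$ plus the expected sum of the loans of the advance orders equals $L$. This is possible by \eqref{eq:budget}.
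\end{itemize}

\begin{theorem}\label{thm:rand}
On every fixed instance, the modified algorithm has expected cost at most $(2+\sqrt2)\cdot\OPT$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:cost} and \ref{lem:disjoint} hold for every outcome with the same proofs, the term of an item order now being $K_i(2+x_j)$. The tree of coin outcomes has no infinite path, so it is finite. Define bills as before, except that nothing is moved for closing orders.

Condition on the history before a round. Its end $s'$ and its sets $A(s')$ and $N(h)$ do not depend on its coin. So the proof of Lemma \ref{lem:round} applies to its expected bill.

In units of $K_i$, an unsettled order has bill $3x_j\le Rx_j$. A settled order has bill at most $2+x_j+2\tau(1-x_j)\le R$. A marked order is thus paid for by an item order of $\OPT$, and an unmarked unsettled order by its counted levels. For an unmarked settled order, either $x_j+r_j=1$ and its counted and anticipated levels are missed, or $C_{j-1}$ is spent, is missed, and has weight $K_i$. Either way its bill is paid.
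\end{proof}

\section{Holding costs rule out a ratio of $3$}

In this section we fix a deterministic algorithm, which we may assume has finite cost, and set
\[
R=3.005,\qquad k=R-1,\qquad c=1.006,\qquad \sigma=1.507,\qquad \eps=10^{-4}.
\]
We have $K_0=1$, one \emph{free} item of cost $0$, and $n^2$ \emph{paid} items of cost $c$, indexed by pairs in $\{1,\dots,n\}^2$. The adversary uses two kinds of demand.
\begin{itemize}
\item A \emph{window demand} has a constant holding cost until its window starts, cost $0$ in the window, and infinite cost after the window's end, its \emph{deadline}.
\item A \emph{ramp} has no holding cost. Its delay cost rises by $\eps$ at each of $2/\eps$ \emph{ticks}, and becomes infinite at one final tick.
\end{itemize}
We describe time as an interval that the adversary subdivides. The number of subdivisions will be bounded in advance, so the construction fits into a sufficiently long discrete horizon, with ticks and deadlines falling between steps.

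The main work is to show that the adversary can afford to order any set of items in any interval.

\begin{lemma}\label{lem:gadget}
There is an absolute constant $\Gamma$ with the following property. Given a time interval and a set $B$ of paid items, the adversary can release demands in the interval, and serve them by orders in the interval that include every item of $B$, so that
\[
R\cdot\ADV-\ALG\le |B|/3+\Gamma n .
\]
Here $\ADV$ is the cost of the adversary's solution for these demands. The quantity $\ALG$ counts the algorithm's holding and delay costs on them, its general orders in the interval, and its orders of items of $B$ in the interval.
\end{lemma}

\subsection{The adversary}

\paragraph{High-level description:} Ramps force the algorithm to order the items one at a time. With each order it must decide how much of a family of future demands to serve. If it serves much, the adversary later orders the item inside all their windows, and the holding cost is wasted. If it serves little, the adversary lets just enough deadlines pass to force another order. Whenever the algorithm spends too far ahead, the adversary starts again.

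\paragraph{Nests and families:} Let $g=5000$. Divide the interval into $g+1$ consecutive \emph{generations}, each consisting of $n$ consecutive \emph{nests}. Item $(a,b)$ is assigned nest $a$ in odd generations and nest $b$ in even ones. Items that share a nest thus have different next nests. Every item of $B$ starts as a member of its first nest. It moves to its next nest when it is \emph{confirmed}, as described below.

Each nest has a subinterval called its \emph{zone}, initially the whole nest. A \emph{family} for an item consists of $0.522/\eps$ window demands, called \emph{pieces}, each with holding cost $\eps$. Their windows all start when the item's next nest starts. Their deadlines are distinct and divide the zone of that nest into $0.522/\eps+1$ parts. We number the pieces by deadline.

\paragraph{States and values:} Each item of $B$ is in one of four states, and initially all are idle. Each state has a \emph{value}.
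\begin{itemize}
\item An \emph{idle} item has value $0$.
\item A \emph{pending} item has value $\min\{w,0.024\}$, where $w$ is the holding cost that the algorithm has paid on the item's pieces in its next nest.
\item A \emph{called} item has a parameter $p\le0.498$. Its value is $kp-c$ until the algorithm next orders it. From then on it is \emph{prepaid} and has value $0$.
\item A \emph{retired} item has value $-1/3$ and takes no further part.
\end{itemize}

\paragraph{Attempts:} Within a nest the adversary runs \emph{attempts}. An attempt starting at time $q$ proceeds as follows.
\begin{enumerate}
\item Every prepaid member of this nest becomes pending, and its call is cancelled. For this attempt, a pending item is \emph{stale} if $w\ge0.024$ at time $q$, and \emph{fresh} otherwise. A pending item with no family in its next nest receives one. For each stale item, the zone of its next nest shrinks to its first part, and the item receives a new family there.

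\item One ramp is released for the free item and one for each pending item. Their ticks form consecutive blocks, called \emph{stages}, with the free item's stage first. All stages lie inside the nest and precede every future tick or deadline of earlier demands.

\item When the free item's stage ends, the adversary commits to a general order at the past time $q$. When a pending item's stage ends, it commits to including that item in this order, and the item is confirmed.

\item After the last stage, the remaining calls of this nest pass one by one, as described next.
\end{enumerate}

\paragraph{Confirmation and calls:} When an item is confirmed, let $u$ be $\eps$ times the number of the first piece in its latest family that the algorithm has not served. Let $u=\infty$ if there is no such piece.
\begin{enumerate}
\item[(a)] If the item is fresh and $u\le0.412$, or stale and $u\le0.498$, it becomes called with $p=u$. The first $u/\eps$ pieces are \emph{selected}.
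\item[(b)] If it is fresh and $0.412<u<\infty$, it becomes called with $p=0.412$. All its pieces are selected.
\item[(c)] Otherwise it becomes idle, and no piece is selected.
\end{enumerate}
The zone then shrinks to the part just after the last selected deadline, or to its first part in case (c). So in each nest, the selected deadlines form consecutive blocks, one for each call. The final zone comes next, and all unselected deadlines follow it.

Unless it is cancelled, a call \emph{passes} at its last selected deadline. The algorithm must have ordered the item again by then. The adversary serves the selected pieces, at their holding cost, by the order that confirmed the item. The item becomes idle in case (a) and retired in case (b). A fresh item has only one family in that nest, so a retired item leaves no demand unserved.

\paragraph{The potential and aborts:} At any moment, let $\ALG$ be the algorithm's cost so far. Let $\ADV$ be the cost of the committed orders, plus the holding costs of the passed calls, plus the delay accrued by the ramps of unfinished stages. For a stage of an aborted attempt, we count the delay up to the abort. Define
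\[
\Psi=R\cdot\ADV-\ALG+(\text{sum of the values})+0.001\cdot(\text{number of confirmations}).
\]
No action of the algorithm raises $\Psi$, and starting an attempt leaves it unchanged. The adversary \emph{inspects} $\Psi$ just after each tick of the current attempt and just after each passing call. If $\Psi$ is more than $\eps$ below its value at the start of the attempt, the attempt is \emph{aborted} and a new one starts at once.

In each nest of the first $g$ generations, the adversary runs attempts from the start of the nest until one finishes without an abort. It then makes all idle members of the nest pending, and again runs attempts until one finishes.

The adversary can indeed serve the demands at cost $\ADV$. By step 2, while an item is pending no deadline passes, and neither does any tick of an aborted attempt. The order that confirms the item therefore serves its current ramp and its remaining pieces in this nest for free, and its older ramps at the cost already counted. In the same way, the ramps of the free item are served by the next committed general order.

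\subsection{Analysis}

\begin{lemma}\label{lem:attempt}
An attempt that is not aborted raises $\Psi$ by at most $\sigma$.
\end{lemma}

\begin{proof}
Let $P$ be the sum of $p$ over the prepaid calls of this nest that have not yet passed, plus $c/k$ for each pending item that the algorithm has ordered in this attempt before its stage. Let $S$ be $kP$ plus the change in $\Psi$ since the attempt began. Initially $S=P=0$. A general order of the algorithm lowers $S$ by $1$, and its other actions do not raise $S$. Also, $P$ grows only at times when the algorithm places a general order. At each inspection,
\begin{equation}\label{eq:inspect}
kP\le S+\eps .
\end{equation}

We prove by induction that $S+P\le\sigma$ at the end of each stage and each call, which implies the lemma. Each stage or call is taken to begin when the previous one ends. Two remarks will help. First, by \eqref{eq:inspect} it is enough to show $S\le1.005$, because $(1.005R+\eps)/k<\sigma$. Second, the induction hypothesis and \eqref{eq:inspect} give $P\le(\sigma+\eps)/R<c/k$. So no pending item is ordered in this attempt before its stage.

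\emph{A call.} When it passes, $\Psi$ rises by $Rp$ in case (a), and by $0.522R-1/3\le Rp$ in case (b). The item is prepaid by then, so $P$ falls by $p$ and $S$ rises by at most $p$. If the algorithm places no general order during the call, then $S+P$ does not rise. Otherwise $S\le\sigma-1+0.498=1.005$.

For a stage, let $m\ge1$ be the number of general orders that the algorithm places in it. Let $y\le2$ be the delay cost at which it serves the stage's ramp.

\emph{The stage of the free item.} At its end $S\le R-m-y$, which suffices if $m+y\ge2$. Otherwise $m=1$ and $y<1$, and $P$ does not change after the one order. At the next tick, \eqref{eq:inspect} gives $kP\le R(y+\eps)-1-y+\eps$, so $P\le y-0.4985$. At the end of the stage, therefore, $S+P\le2.005-0.4985<\sigma$.

\emph{The stage of a pending item.} Let $z$ be the item's value at the start of the stage, plus the holding cost paid on its latest family during the stage. Then
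\[
\min\{u-\eps,\,0.522\}+0.024\cdot\mathbf 1_{\text{stale}}\ \le\ z\ \le\ 0.546 .
\]
We claim that its value $\pi$ after confirmation satisfies
\begin{equation}\label{eq:value}
\pi\le (R/k)\,z-0.782 .
\end{equation}
In case (c) we have $\pi=0$ and $z\ge0.522$, which gives \eqref{eq:value}. In cases (a) and (b),
\[
\pi-(R/k)z\le(k-R/k)\,p-c+(R/k)\bigl(\eps-0.024\cdot\mathbf 1_{\text{stale}}\bigr).
\]
The right side is below $-0.797$ for a fresh item, where $p\le0.412$. It is below $-0.789$ for a stale item, where $p\le0.498$. This proves \eqref{eq:value}.

At the end of the stage we thus have
\begin{equation}\label{eq:end}
S\le\sigma+Rc-m-c-y-z+\pi+0.001\le2.7431-m-y+z/k .
\end{equation}
If $m+y\ge2.1$, this is below $1$ and we are done. Otherwise $y<2$, so the first tick after the ramp is served is not the final one. Let $\delta\ge0$ be the holding cost paid on the item's pieces from the start of the stage up to that tick, minus the rise in its value. At that tick, \eqref{eq:inspect} gives
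\[
0\le kP\le\sigma+R(y+\eps)-1-c-y-\delta+\eps\le ky-0.4985-\delta .
\]
Hence $y>0.24$, and so $m=1$. All of the algorithm's actions in the stage then happen at one order. So $\delta\ge z-0.024$, and $P$ does not change afterwards. It follows that $P\le y-z/k-0.2366$. Adding \eqref{eq:end} gives $S+P\le1.5065<\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gadget}]
Initially $\Psi=0$, and at most two attempts finish in each nest. By Lemma \ref{lem:attempt}, between attempts we have
\[
\Psi\le2gn\sigma-\eps\cdot(\text{number of aborts}).
\]
Note also that every value is at least $-c$.

If the number of aborts reaches a threshold $M$, the adversary stops releasing demands. It orders $B$ and the free item at once, and orders $B$ again at the start of every later nest. This serves all remaining demands, at an extra cost bounded in terms of $n$. For $M$ large enough in terms of $n$, we get $R\cdot\ADV-\ALG\le0$. This rule also bounds the number of subdivisions of time.

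Otherwise the first $g$ generations are played out, and every item of $B$ is confirmed at least once. The $b$ items that have not retired have been confirmed $g$ times each. The adversary orders each of them at the start of its nest in generation $g+1$. This serves all remaining pieces, at an extra cost of at most $n+cb$. Therefore
\[
R\cdot\ADV-\ALG\le2gn\sigma+Rn+\frac{|B|-b}{3}+(Rc+c-0.001g)\,b .
\]
The last coefficient is negative, so we may take $\Gamma=2g\sigma+R$.
\end{proof}

\begin{theorem}\label{thm:lower}
There are fixed ordering costs for which, for every deterministic online algorithm, $\ALG-3.005\cdot\OPT$ is unbounded over instances with monotone holding and delay costs.
\end{theorem}

\begin{proof}
Fix $n$ with $n^2/1500\ge\Gamma n+1$. Divide the time after step $1$ into $E$ consecutive \emph{epochs}. At step $1$, release one window demand for each paid item and each epoch, with holding cost $0.334$ and with that epoch as its window. The adversary orders all items at step $1$.

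At the start of an epoch, let $B$ be the set of items whose demand for this epoch the algorithm has already served. Apply Lemma \ref{lem:gadget} to $B$ within the epoch. For each item in $B$, the algorithm has paid $0.334$ for the epoch's demand, while the adversary serves it for free. For each other paid item, the adversary pays $0.334$ by serving the demand at step $1$. The algorithm must order that item during the epoch, at a cost $c$ that Lemma \ref{lem:gadget} does not count.

The epoch thus contributes at most
\[
\bigl(\tfrac13-0.334\bigr)|B|+(0.334R-c)\bigl(n^2-|B|\bigr)+\Gamma n\le-\frac{n^2}{1500}+\Gamma n\le-1
\]
to $R\cdot\ADV-\ALG$. Hence $\ALG-R\cdot\OPT\ge E-R(1+cn^2)$, and $E$ is arbitrary.
\end{proof}

\end{document}
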